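# A sum-of-squares proof of the Boltje–Perepelitsky theorem on orthogonal units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boltje and Perepelitsky proved that the bifree double Burnside ring of a finite group $G$ has finitely many orthogonal units, and that for nilpotent $G$ they form the group $B(G)^\times\rtimes\mathrm{Out}(G)$. We give a short, self-contained proof of all five parts of their main theorem. If $a$ is a leading non-diagonal coefficient of an orthogonal unit $\gamma$, attached to a subgroup $R$, then expanding $\gamma\gamma^\circ=1$ gives $a^2\,|N_G(R):R|\le 1$. This one inequality yields both finiteness and the nilpotent case.

## 1. Introduction

All groups and sets acted on are finite. We view a $(G,H)$-biset $X$ as a $(G\times H)$-set by $(g,h)x=gxh^{-1}$. The stabilizer of $x\in X$ is
$$L_x=\{(g,h): gx=xh\}.$$
The biset is *bifree* if $G$ and $H$ both act freely. Equivalently, each $L_x$ has the form
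$$\Delta(R,\alpha,S)=\{(\alpha(s),s):s\in S\},$$
where $R\le G$, $S\le H$, and $\alpha\colon S\to R$ is an isomorphism.

The Grothendieck group $B^\Delta(G,H)$ of bifree bisets has a finite $\mathbb Z$-basis formed by the classes
$$[R,\alpha,S]=[(G\times H)/\Delta(R,\alpha,S)],$$
one for each conjugacy class of such subgroups. The *terms* of an element are the basis elements that occur in it with non-zero coefficient. We use the same letter for a biset and its class.

The product $XY=X\times_HY$ is bilinear and associative, with identities $1_G=[G,\mathrm{id},G]$. The opposite $X^\circ$ is the set $X$ with the actions $h\cdot x\cdot g=g^{-1}xh^{-1}$, and $(XY)^\circ=Y^\circ X^\circ$. Put
$$B^\Delta_\circ(G,H)=\{\gamma\in B^\Delta(G,H):\ \gamma\gamma^\circ=1_G,\ \gamma^\circ\gamma=1_H\}.$$
For $G=H$ this is the group of *orthogonal units*. An element of $B^\Delta(G,H)$ is *uniform* if, for some isomorphism $\phi\colon H\to G$, it lies in the span of the elements $[\phi(V),\phi,V]$ with $V\le H$. The group $\mathrm{Out}(G)$ acts on the Burnside ring $B(G)$ by ${}^{\phi}[G/T]=[G/\phi(T)]$.

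**Theorem** (Boltje–Perepelitsky [BP1, Theorem 1.1]). *Let $G$ and $H$ be finite groups.*

*(a) If $\gamma\in B^\Delta(G,H)$ and $\gamma\gamma^\circ=1_G$, then $\gamma^\circ\gamma=1_H$.*

*(b) The set $B^\Delta_\circ(G,H)$ is finite.*

*(c) It is non-empty if and only if $G\cong H$.*

*(d) For each $\gamma\in B^\Delta_\circ(G,H)$ there is an isomorphism $\phi\colon H\to G$, unique up to inner automorphisms of $G$, such that $[G,\phi,H]$ is a term of $\gamma$. If $G$ is nilpotent, then $\gamma$ is uniform.*

*(e) If $G$ is nilpotent, then $B^\Delta_\circ(G,G)\cong B(G)^\times\rtimes\mathrm{Out}(G)$.*

### Previous work

The only proof of the full theorem that I know is the original one. It studies the marks (fixed-point numbers) of $\gamma$ at all the subgroups $\Delta(R,\alpha,S)$, in three stages.

1. It starts from the Boltje–Danz formula for the marks of a product of bisets [BD, Theorem 2.5]. It adds the divisibility of marks by centralizer orders, and a computation of the marks of diagonal bisets [BP1, Lemmas 2.2 and 2.4].
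2. It shows that for each $R$ exactly one $H$-class of pairs $(\alpha,S)$ has non-zero mark. This mark is $\pm|C_G(R)|=\pm|C_H(S)|$, and the normalizer of $\Delta(R,\alpha,S)$ projects onto $N_G(R)$ [BP1, Lemma 3.1].
3. For the nilpotent case, it combines this with a formula from [BD] for the order of that normalizer [BP1, Lemmas 2.6 and 3.5].

The same authors later proved analogues of (a), (b) and the first half of (d) for blocks [BP2], using Brauer constructions and a refinement of the Boltje–Danz formula. Barsotti [Ba] studies orthogonal units of the full double Burnside ring, and quotes (e) from [BP1]. Boltje and García [BG] extend the notion of orthogonal unit to Green biset functors.

### What is new

The proof below dispenses with all three stages. It uses no marks of bisets, no product formula (neither Boltje–Danz nor Mackey), no centralizers, and no normalizers in $G\times H$. There are two new steps.

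* **A direct sum-of-squares identity** (Proposition 2). A suitable linear functional kills the cross terms of $\gamma\gamma^\circ$, and a trivial lower bound suffices for what remains. The conclusion, and the idea of looking at a largest non-diagonal term, are essentially those of [BP1, Lemma 3.5]. There the conclusion comes at the end of the analysis above. Here it comes straight from the definition of the product.
* **Finiteness from the same proposition**, by reduction modulo 2. No bound on the other coefficients or on the marks of $\gamma$ is needed.

The model for the first step is the classical proof that $uu^*=1$ in an integral group ring forces $u=\pm g$: the coefficient of $1$ in $uu^*$ is a sum of squares. The second step is in the spirit of Minkowski's reduction of finite integral matrix groups modulo a prime.

The original method also gives information outside the theorem, such as the marks in stage 2. We neither use nor reprove it.

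## 2. Three standard facts

These facts are textbook material (see [Bo, Chapter 2]), and we include their verifications.

For $T\le G$, write $\Delta(T)=\Delta(T,\mathrm{id},T)$ and $D_T=[T,\mathrm{id},T]\in B^\Delta(G,G)$. We call the basis elements $D_T$ *diagonal*. The *level* of a basis element $[R,\alpha,S]$ is $|R|$, the order of its point stabilizers.

**(F1) Isomorphisms.** For an isomorphism $\phi\colon H\to G$, put $[\phi]=[G,\phi,H]$. This is the set $G$, with $H$ acting on the right through $\phi$. Multiplying by $[\phi]$ merely transports an action along $\phi$. It therefore maps basis elements bijectively to basis elements and preserves levels. We have
$$[\phi][\psi]=[\phi\psi],\qquad [\phi]^\circ=[\phi^{-1}],\qquad [\phi]D_V=[\phi(V),\phi,V]=D_{\phi(V)}[\phi]\quad(V\le H).$$
In particular, $[\phi]\in B^\Delta_\circ(G,H)$. Conjugating $\Delta(G,\phi,H)$ by $(g,h)$ composes $\phi$ with conjugation by $g\phi(h)^{-1}$. So $[\phi]=[\phi']$ if and only if $\phi$ and $\phi'$ differ by an inner automorphism of $G$.

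**(F2) The Burnside ring.** For $R\le G$, counting the $R$-fixed points of $G$-sets gives a ring homomorphism $\Phi_R\colon B(G)\to\mathbb Z$. We have $\Phi_R(G/R)=|N_G(R):R|$, and $\Phi_R(G/T)=0$ unless $R$ is conjugate to a subgroup of $T$. By this triangularity, the $\Phi_R$ embed $B(G)$ in a finite power of $\mathbb Z$. Hence $B(G)^\times$ is finite, and $u^2=1$ for all $u\in B(G)^\times$.

**(F3) The diagonal subring.** To a $G$-set $U$ attach the biset $\widetilde U=U\times G$, with $g(u,x)h=(gu,gxh)$. The stabilizer of $(u,1)$ is $\Delta(G_u)$, so $\widetilde{G/T}=D_T$. Non-conjugate subgroups $T$ give distinct $D_T$. The map
$$((u,x),(v,y))\longmapsto((u,xv),xy)$$
induces an isomorphism $\widetilde U\times_G\widetilde V\cong\widetilde{U\times V}$. We may therefore **identify $B(G)$ with the subring of $B^\Delta(G,G)$ spanned by the $D_T$**. Its elements satisfy $u^\circ=u$, so (F2) gives
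$$B(G)\cap B^\Delta_\circ(G,G)=B(G)^\times .$$

## 3. The inequality

**Lemma 1.** *Let $X=[R,\alpha,S]$ and $Y$ be transitive bifree $(G,H)$-bisets.*

*(i) $D_R$ is a term of $XX^\circ$.*

*(ii) If $D_T$ is a term of $XY^\circ$ and $|T|\ge|R|$, then $|T|=|R|$, and $L_x\le L_y$ for some $x\in X$ and $y\in Y$.*

*Proof.* By definition, $XY^\circ$ is the set of classes $\langle x,y\rangle$ of pairs in $X\times Y$ under the relation $(x,y)\sim(xh,yh)$. The action is $(g,g')\langle x,y\rangle=\langle gx,g'y\rangle$. Hence
$$(g,g')\text{ fixes }\langle x,y\rangle\iff (g,h)\in L_x\text{ and }(g',h)\in L_y\text{ for some }h\in H.\tag{1}$$

(i) If $L_x=\Delta(R,\alpha,S)$, then $\langle x,x\rangle$ has stabilizer $\Delta(R)$ by (1).

(ii) Choose a point $\langle x,y\rangle$ with stabilizer $\Delta(T)$. By (1), each $g\in T$ is the first coordinate of an element of $L_x\cap L_y$. Thus
$$|T|\le|L_x\cap L_y|\le|L_x|=|R|\le|T|,$$
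and equality holds throughout. ∎

**Proposition 2.** *Let $\gamma\in B^\Delta(G,G)$ satisfy $\gamma\gamma^\circ=1_G$, and suppose that $\gamma\notin B(G)$. Among the non-diagonal terms of $\gamma$, let $[R,\alpha,S]$ have the largest level, and let $a$ be its coefficient. Then*
$$a^2\,|N_G(R):R|\le1 .$$
*That is, $a=\pm1$ and $N_G(R)=R$.*

*Proof.* Write $\gamma=u+\sum_Xa_XX$, where $u\in B(G)$ and $X$ runs over the non-diagonal terms. Extend $\Phi_R$ from $B(G)$ to an additive map $t\colon B^\Delta(G,G)\to\mathbb Z$ by sending every non-diagonal basis element to $0$. Then $t(z^\circ)=t(z)$ for all $z$, and $t$ is non-negative on actual bisets.

Let $X$ be a non-diagonal term of $\gamma$, and let $Y$ be any term of $\gamma$. We claim that $t(XY^\circ)=0$ unless $X=Y$.

Indeed, if $t(XY^\circ)\ne0$, then $XY^\circ$ has a term $D_T$ with $\Phi_R(G/T)\neq0$. So $|T|\ge|R|\ge\operatorname{level}(X)$. By Lemma 1(ii), $X$ has level $|R|$, and $L_x\le L_y$ for some $x\in X$ and $y\in Y$. Every subgroup of a group $\Delta(V)$ is again of that form, so $Y$ is non-diagonal because $X$ is. The choice of $R$ now gives $|L_y|\le|R|=|L_x|$. Hence $L_x=L_y$ and $X=Y$, as claimed.

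Since $t(YX^\circ)=t(XY^\circ)$, all cross terms vanish when we apply $t$ to $\gamma\gamma^\circ=1_G$. What remains is
$$1=\Phi_R(u)^2+\sum_Xa_X^2\;t(XX^\circ).\tag{2}$$
Every summand is non-negative. By Lemma 1(i), the summand for $X=[R,\alpha,S]$ is at least $a^2\,t(D_R)=a^2\,|N_G(R):R|$. ∎

## 4. Proof of the theorem

### Parts (a), (c) and the first half of (d)

Let $\gamma=\sum_X a_XX\in B^\Delta(G,H)$ satisfy $\gamma\gamma^\circ=1_G$. Extend cardinality additively to a map $z\mapsto\#z$. Since $H$ acts freely, $\#(XY^\circ)=\#X\cdot\#Y/|H|$. Therefore
$$\frac{\#\gamma}{|G|}\cdot\frac{\#\gamma}{|H|}=1 .$$
Both factors are integers by bifreeness, so $|G|=|H|$. The basis elements of level $|G|$, the largest possible level, are thus exactly the $[\phi]$ for isomorphisms $\phi\colon H\to G$.

Let $X$ and $Y$ be basis elements. By Lemma 1(ii), $1_G=D_G$ can be a term of $XY^\circ$ only if $X=Y$ has level $|G|$. In that case $XY^\circ=1_G$ by (F1). Comparing coefficients of $1_G$ in $\gamma\gamma^\circ=1_G$ gives
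$$\sum_{[\phi]}a_{[\phi]}^2=1 .$$
So $\gamma$ has exactly one term $[\phi]$ of level $|G|$. Together with (F1), this proves (c) and the first half of (d).

Put $\beta=\gamma[\phi]^\circ\in B^\Delta(G,G)$. Then $\gamma=\beta[\phi]$ and $\beta\beta^\circ=1_G$. The ring $B^\Delta(G,G)$ embeds in a ring of square integer matrices by left multiplication, so also $\beta^\circ\beta=1_G$. Hence $\gamma^\circ\gamma=[\phi]^\circ\beta^\circ\beta[\phi]=1_H$, which proves (a).

### Part (b)

By (c) and (F1), we may assume that $H=G$. Reduction modulo 2 is a homomorphism from $B^\Delta_\circ(G,G)$ to the unit group of the finite ring $B^\Delta(G,G)/2B^\Delta(G,G)$. An element of its kernel has all its non-diagonal coefficients even, so it lies in $B(G)$ by Proposition 2. By (F3), the kernel is therefore contained in the finite group $B(G)^\times$. Hence $B^\Delta_\circ(G,G)$ is finite.

### The second half of (d)

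Let $G$ be nilpotent, and write $\gamma=\beta[\phi]$ as above. By (F1), the only term of $\beta$ of level $|G|$ is $1_G$, which is diagonal. If $\beta\notin B(G)$, then Proposition 2 gives a proper subgroup $R<G$ with $N_G(R)=R$. A nilpotent group has no such subgroup. So, by (F3),
$$\gamma=\beta[\phi]\quad\text{with}\quad\beta\in B(G)^\times.\tag{3}$$
Since $D_{\phi(V)}[\phi]=[\phi(V),\phi,V]$, the element $\gamma$ is uniform.

### Part (e)

By (F1), we have $[\phi]\,u={}^\phi u\,[\phi]$ for $u\in B(G)$ and $\phi\in\mathrm{Aut}(G)$. So for every $G$, (F1) and (F3) give a homomorphism
$$B(G)^\times\rtimes\mathrm{Out}(G)\longrightarrow B^\Delta_\circ(G,G),\qquad(u,\bar\phi)\longmapsto u[\phi].$$
If $u[\phi]=1_G$, then the basis element $[\phi]=u^{-1}$ lies in $B(G)$, so it equals $D_G=1_G$. Thus $\phi$ is inner and $u=1$, and the map is injective. When $G$ is nilpotent, it is surjective by (3). ∎
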